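# The classification of arbitrary multiplicity free Hamiltonian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract:** We classify the multiplicity free Hamiltonian manifolds of an arbitrary compact Lie group $K$. The manifold need not be compact or convex, and $K$ need not be connected. For connected $K$, we compute the cohomology of the sheaf of automorphisms in terms of the orbit space and certain of its faces, and we show that the local models can always be glued. For disconnected $K$, a compact manifold is determined by its momentum polytope and the isotropy group over the barycenter, and we determine which pairs occur. The method also classifies multiplicity free quasi-Hamiltonian manifolds for all connected semisimple groups.

## 1. Introduction

Let $K$ be a compact Lie group with identity component $K^0$, and let $M$ be a connected Hamiltonian $K$-manifold. The moment map induces a map $\psi$ from $Q=M/K^0$ to a Weyl chamber. One calls $M$ *multiplicity free* if the fibers of $\psi$ are discrete.

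Knop [Kn2], building on a theorem of Losev [Los], classified these manifolds under two hypotheses. The first is that $K$ is connected. The second is that $M$ is *convex*, i.e., that $\psi$ is a homeomorphism onto a convex set; this holds if $M$ is compact. His main theorem says that the sheaf $\mathcal A$ of automorphisms of $M$ then has no higher cohomology. It implies Delzant's conjecture that $M$ is determined by $\psi(Q)$ and a lattice $\Lambda$ which encodes the principal isotropy group. In this paper we remove both hypotheses.

Each hypothesis has been removed before in a special case. Karshon and Lerman [KL] classified all multiplicity free manifolds of a torus. Mol [Mol] allowed disconnected groups, as part of a theory for regular symplectic groupoids, provided that the moment map takes only regular values. In both settings the local root systems which govern $\mathcal A$ are empty. In general, each of their simple roots $\alpha$ is attached to a closed connected subset $F$ of the boundary of $Q$. We call $F$ a *wall* and write $\alpha=\alpha_F$. Walls can have any codimension and nontrivial topology.

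Our first result extends the vanishing theorem. Let $\Lambda^\vee$ be the dual lattice. Let $\operatorname{Aut}^0(M)\subseteq\operatorname{Aut}(M):=\mathcal A(Q)$ be the group of time one maps of the flows of invariant functions.

**1.1. Theorem.** *Let $K$ be connected and let $M$ be any multiplicity free manifold. Then $\mathcal A$ is abelian and there is a long exact sequence*
$$\Lambda^\vee\to\prod_F\mathbb Z\to\operatorname{Aut}(M)/\operatorname{Aut}^0(M)\to H^1(Q,\mathbb R\oplus\Lambda^\vee)\to\cdots$$
$$\cdots\to H^i(Q,\mathbb R\oplus\Lambda^\vee)\xrightarrow{\ \rho\ }\prod_FH^i(F,\mathbb Z)\to H^i(Q,\mathcal A)\to H^{i+1}(Q,\mathbb R\oplus\Lambda^\vee)\to\cdots$$
*for $i\ge1$. Here $F$ runs through the walls and $\rho(r,c)=(\langle\alpha_F,c\rangle|_F)_F$.*

In the convex case, $Q$ and its walls are convex, and one recovers Knop's theorem. In general $H^2(Q,\mathcal A)$ need not vanish, so the existence of a manifold with given local models is a real question.

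To state the answer, put $\Gamma=K/K^0$ and let $N\subseteq K$ be the normalizer of the maximal torus $T$ and the Weyl chamber. A *spherical $\Gamma$-space* is a space $Q$ with a $\Gamma$-action which looks locally like the momentum image of a convex manifold. We show that each root $\alpha_F$ extends canonically to a character $\hat\alpha_F$ of the stabilizer $N_F$ of its wall. A *framed bundle* is an $N$-equivariant principal bundle over $Q$ for the torus $\operatorname{Hom}(\Lambda,U(1))$, together with a homotopy class of unitary $\hat\alpha_F$-eigenfunctions over each wall. The precise definitions are 2.1 and 5.1. Our main result is:

**1.2. Theorem.** *Let $K$ be any compact Lie group. There is a bijection between isomorphism classes of multiplicity free Hamiltonian $K$-manifolds and isomorphism classes of triples $(Q,Y,h)$, where $Q$ is a spherical $\Gamma$-space, $Y$ is a framed bundle over $Q$, and $h\in H^2(Q,\mathbb R)^\Gamma$.*

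For connected $K$, it follows that every spherical space occurs (Corollary 6.1). For disconnected $K$, Delzant's conjecture fails as stated, and the following takes its place.

**1.3. Theorem.** *Compact multiplicity free $K$-manifolds are classified by pairs $(P,H)$, where $P$ is a $\Gamma$-stable polytope in the Weyl chamber and $H\subseteq N$ is a closed subgroup, given up to conjugacy, such that:*

*i) $HT=N$;*

*ii) $P$ is spherical for the lattice of characters of $T$ which are trivial on $H\cap T$;*

*iii) $\hat\alpha_F$ is trivial on $H\cap N_F$ for every wall $F$ of $P$.*

*Here $P$ is the momentum polytope, and $H$ is the isotropy group in $N$ of a point which the moment map sends to the barycenter of $P$.*

Over the interior of $Q$, a manifold is determined by its cross-section, which is a symplectic torus bundle. The main step of the proof is to extend this bundle to all of $Q$, functorially but only in the continuous category. The quotient of the extension by $\ker\alpha_F$ is, along $F$, independent of the manifold. We trivialize it by comparison with a convex model, and this produces $\hat\alpha_F$ and the framing. What remains is a problem about sheaves of real vector spaces, which can be solved over the interior and then averaged over $\Gamma$.

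All local input is taken from [Kn2], and Section 3 develops the exact sequences of [Kn2, §10]. The use of the orbit space and of the class $h$ is due to Karshon and Lerman. In the regular case, $H$ corresponds to the ext-invariant of Mol, and condition iii) is empty. Knop [Kn3] also treated convex quasi-Hamiltonian manifolds of simply connected groups, using the language of gerbes. In Section 7 we extend that classification to non-convex manifolds and to all connected semisimple groups.

**Notation:** Manifolds are Hausdorff and second countable. Moment maps $m$ are $K$-equivariant and satisfy $d\langle m,\xi\rangle=-\iota_\xi\omega$. We fix a maximal torus $T$, a closed Weyl chamber $\mathfrak t^+\subseteq\mathfrak t^*\subseteq\mathfrak k^*$, and a $K$-invariant scalar product. The group $N$ satisfies $K=K^0N$ and $K^0\cap N=T$, so $\Gamma=N/T$.

Characters of $T$ are regarded as elements of $\mathfrak t^*$ by $(\exp\xi)^\chi=e^{2\pi i\langle\chi,\xi\rangle}$. For a group $\Lambda$ of characters we put
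$$\mathfrak a=\operatorname{Hom}(\Lambda,\mathbb R),\qquad \mathfrak a^*=\Lambda\otimes\mathbb R\subseteq\mathfrak t^*,\qquad A=\operatorname{Hom}(\Lambda,U(1))=\mathfrak a/\Lambda^\vee .$$
The torus $A$ is a quotient of $T$. We often use the fact that a finite group acting affinely on a real affine space has a fixed point.

## 2. The local theory

For $a\in\mathfrak t^+$, let $L_a$ be its stabilizer in $K^0$. A cone $C\subseteq\mathfrak t^*$ is *spherical for $(a,\Lambda)$* if there is a smooth affine spherical variety for the complexification of $L_a$ whose weight monoid generates $C$ as a convex cone and $\Lambda$ as a group. Such a cone is polyhedral and spans $\mathfrak a^*$. The varieties in question are classified in [KVS].

**2.1. Definition.** A *spherical space* consists of a connected second countable Hausdorff space $Q$, a continuous map $\psi:Q\to\mathfrak t^+$, and a group $\Lambda$ of characters of $T$, with the following property. Every $x\in Q$ has an open neighborhood, called a *chart at $x$*, which $\psi$ maps homeomorphically onto the intersection of $\psi(x)+C_x$ with an open ball centered at $\psi(x)$, where $C_x$ is spherical for $(\psi(x),\Lambda)$.

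It is a *spherical $\Gamma$-space* if $\Gamma$ acts on $Q$, the map $\psi$ is equivariant, and $\Lambda$ is $\Gamma$-stable. It is *convex* if $\psi$ is a homeomorphism onto a convex set. Isomorphisms are equivariant homeomorphisms which preserve $\psi$ and $\Lambda$.

The set $\psi(Q)$ spans an affine space $\mathfrak a^0$ parallel to $\mathfrak a^*$. Its point $a_0$ nearest to the origin is $\Gamma$-fixed. The *interior* of $Q$ is the dense open set $Q^0=\{x\mid C_x=\mathfrak a^*\}$, and we write $U^0=U\cap Q^0$. All points of $\psi(Q^0)$ have the same stabilizer $L$ in $K^0$.

A *manifold over* an open set $U\subseteq Q$ is a Hamiltonian $K^0$-manifold $M$ with an orbit map $\pi:M\to U$ such that $\psi\circ\pi$ is the invariant moment map and all components have lattice $\Lambda$. Isomorphisms are equivariant symplectomorphisms which preserve $m$ and $\pi$. A *$K$-manifold over $Q$* has in addition an extension of the action to a Hamiltonian $K$-action for which $\pi$ is equivariant.

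We now recall the results on which the paper rests.

**2.2. Theorem.**

*i) If $M$ is a multiplicity free $K$-manifold, then $M/K^0$ is a spherical $\Gamma$-space and $M$ is a $K$-manifold over it.*

*ii) Over a convex spherical space there is a manifold, and it is unique up to isomorphism.*

*iii) If $M$ is a manifold over $U$, then $Y^0(M):=\pi^{-1}(U^0)\cap m^{-1}(\mathfrak t^+)$ is a symplectic submanifold whose $K^0$-translates are dense in $M$. The torus $T$ acts on it through $A$, making it a principal $A$-bundle over $U^0$ with moment map $\psi\circ\pi$. Conversely, every symplectic principal $A$-bundle $Y^0$ over $U^0$ with this moment map arises from a manifold over $U^0$, namely $K^0\times^LY^0$.*

Part ii) is [Kn2, Thms. 10.2 and 11.2]. Part i) follows from the same classification, since every orbit has a convex invariant neighborhood ([Kn1], [Kn2, §2]). Part iii) is [Kn2, Lemma 2.3] together with the cross-section theorem [GSj]. By ii), manifolds exist over charts, and any two manifolds over $U$ are locally isomorphic.

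A map on an open subset of $Q$ is *smooth* if it is locally the composite of $\psi$ with a smooth map on an open subset of $\mathfrak a^0$. Its Taylor series are well defined because $Q^0$ is dense. We identify 1-forms with maps to $\mathfrak a$.

**2.3. Theorem.** ([Kn2, Thms. 4.1, 9.1, 9.2, Props. 4.6, 9.4]) *To every $x\in Q$ there is attached a reduced root system $\Phi(x)\subseteq\Lambda$ with coroots in $\Lambda^\vee$. It is an invariant of the germ of a manifold over $x$. Its Weyl group $W(x)$ acts on $\mathfrak a^0$ by isometries fixing $\psi(x)$. Moreover:*

*i) The cone $C_x$ lies in a Weyl chamber of $\Phi(x)$. Let $\Sigma(x)$ be the corresponding set of simple roots. For $y$ near $x$,*
$$\Sigma(y)=\{\alpha\in\Sigma(x)\mid\langle\psi(y)-\psi(x),\alpha^\vee\rangle=0\}.\tag{2.1}$$

*ii) The smooth invariants on a manifold over $U$ form the ring $\mathcal C(U)$ of smooth functions whose Taylor series at every $x\in U$ is $W(x)$-invariant.*

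*iii) An automorphism of a manifold $M$ over $U$ acts on $Y^0(M)$ by $y\mapsto u(\pi(y))\,y$. This identifies the automorphism group with the group $\mathcal A(U)$ of smooth maps $u:U\to A$ such that:*

- *a) locally $u=\exp v$ with a closed 1-form $v$;*
- *b) the Taylor series of $u$ at every $x$ is $W(x)$-equivariant;*
- *c) $u(x)^\alpha=1$ for all $x\in U$ and $\alpha\in\Sigma(x)$.*

*The time one map of $f\in\mathcal C(U)$ is $\exp(\pm df)$.*

From now on, charts at $x$ are taken so small that (2.1) holds in them.

**2.4. Definition.** A *wall* is a connected component $F$ of one of the closed sets $\{x\in Q\mid\alpha\in\Sigma(x)\}$, labeled by the root $\alpha_F=\alpha$. Its stabilizers in $\Gamma$ and $N$ are denoted by $\Gamma_F$ and $N_F$. They fix $\alpha_F$.

By (2.1), the walls form a locally finite family, and those through $x$ correspond bijectively to $\Sigma(x)$. In a chart at $x\in F$, the wall $F$ is given by the face $C_x\cap(\alpha_F^\vee)^\perp$ of $C_x$. Since $F$ is connected, all these faces have the same span. Let $F^0\subseteq F$ be the dense open set of points at which the face is a linear space.

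If $Q$ is convex, then $F$ is the face of $Q$ on which $\alpha_F^\vee$ is minimal. Indeed, $F$ lies in this face, and it is open and closed in it by (2.1). In particular, $F$ is then convex.

We need two topological lemmas. For a Lie group $B$, let $\mathcal O_B$ be the sheaf of continuous maps to $B$.

**2.5. Lemma.** *Let $X$ be $Q$ or a wall, and let $j:X^0\to X$ be the inclusion.*

*i) Restriction to $X^0$ is an isomorphism on cohomology with constant coefficients. In particular, $X^0$ is connected.*

*ii) For a torus $B$ with Lie algebra $\mathfrak b$, the exponential map identifies $\mathcal D_B:=j_*j^*\mathcal O_B/\mathcal O_B$ with $j_*j^*\mathcal O_{\mathfrak b}/\mathcal O_{\mathfrak b}$. Thus $\mathcal D_B$ is a fine sheaf of real vector spaces. Every global section is represented by a continuous map $X^0\to\mathfrak b$, unique modulo maps which are continuous on $X$. A section invariant under a finite group is represented by an equivariant map.*

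*Proof:* Every point has a basis of neighborhoods $U$ for which $U\cap X^0$ is nonempty and convex. So the Leray spectral sequence of $j$ gives i). For the same reason, a map $U\cap X^0\to B$ has a logarithm, unique up to a constant, and the map extends continuously to $U$ if and only if its logarithm does. The remaining assertions follow from $H^1(X,\mathcal O_{\mathfrak b})=0$ and averaging. ∎

**2.6. Lemma.** *Let $\Gamma$ act affinely on a convex set $P$, with fixed point $b$, and by automorphisms on a torus $B$. Let $Y\to P$ be a principal $B$-bundle with a compatible action of $N$, where $T$ acts through a homomorphism to $B$. Then $Y$ is $N$-equivariantly isomorphic to $P\times Y_b$.*

*Proof:* Since $P$ is contractible, there are $B$-bundle isomorphisms $P\times Y_b\to Y$ which are the identity over $b$. They form an affine space under the continuous maps $v:P\to\mathfrak b$ with $v(b)=0$. The group $N$ acts affinely on this space by conjugation, and $T$ acts trivially. So there is a fixed point. ∎

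## 3. The sheaf of automorphisms

**3.1. Lemma.** *The sheaf $\mathcal C$ is fine. The stalk $\mathcal A_x$ consists of the germs $\exp(\gamma+df)$, where $f\in\mathcal C_x$ and $\gamma\in\mathfrak a$ satisfies $\langle\alpha,\gamma\rangle\in\mathbb Z$ for all $\alpha\in\Sigma(x)$.*

*Proof:* In a chart $U$ at $x$ we have $W(y)\subseteq W(x)$. So every smooth function of $|\psi(y)-\psi(x)|^2$ lies in $\mathcal C(U)$. This provides bump functions and hence partitions of unity.

If $\gamma$ is as in the statement, then $s_\alpha\gamma-\gamma=-\langle\alpha,\gamma\rangle\alpha^\vee\in\Lambda^\vee$ for $\alpha\in\Sigma(x)$. So the constant $\exp\gamma$ lies in $\mathcal A(U)$. If $f\in\mathcal C(U)$, then $\langle\alpha,df(y)\rangle=0$ for $\alpha\in\Sigma(y)$, and $\exp df\in\mathcal A(U)$.

Conversely, let $u=\exp v\in\mathcal A(U)$ with $v$ closed. By condition c), $\gamma=v(x)$ is as in the statement. After dividing by $\exp\gamma$, we may assume $v(x)=0$. Integration along segments starting at $x$ gives a smooth $f$ with $v=df$.

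Let $F$ be a wall through $x$. The function $\langle\alpha_F,df\rangle$ is integer valued on the connected set $F\cap U$ and vanishes at $x$. Hence it vanishes on $F\cap U$. Thus $df(y)$ is $W(y)$-fixed for all $y\in U$. Condition b) now says that the Taylor series of $df$ at $y$ is equivariant, i.e., that $f\in\mathcal C(U)$. ∎

*Proof of Theorem 1.1:* The sheaf $\mathcal A$ is abelian by Theorem 2.3. Let $\mathcal E$ be the sheaf of functions whose germ at every $x$ has the form $f+\langle\psi-a_0,\gamma\rangle$, with $f$ and $\gamma$ as in Lemma 3.1. There are exact sequences
$$0\to\mathbb R\oplus\Lambda^\vee\to\mathcal E\xrightarrow{\ \exp d\ }\mathcal A\to0,\qquad\qquad 0\to\mathcal C\to\mathcal E\to\bigoplus_F\mathbb Z_F\to0 .$$
In the first, $(r,\gamma)$ is sent to $r+\langle\psi-a_0,\gamma\rangle$, and exactness follows from Lemma 3.1.

In the second, $\mathbb Z_F$ is the constant sheaf on $F$ extended by zero, and $g$ is sent to $(\langle\alpha_F,dg\rangle|_F)_F$. On stalks this map is $g\mapsto(\langle\alpha,\gamma\rangle)_{\alpha\in\Sigma(x)}$. It is surjective because $\Sigma(x)$ is linearly independent. Its kernel is $\mathcal C_x$, because the linear function $\gamma$ is $W(x)$-invariant if and only if all $\langle\alpha,\gamma\rangle$ vanish.

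Since $\mathcal C$ is fine, we obtain $\mathcal E(Q)/\mathcal C(Q)=\prod_F\mathbb Z$ and $H^i(Q,\mathcal E)=\prod_FH^i(F,\mathbb Z)$ for $i\ge1$. Substitute this into the long exact sequence of the first sequence, and use $\operatorname{Aut}^0(M)=\exp d\mathcal C(Q)$. ∎

For the classification we compare $\mathcal A$ with its topological analogue. Let $\mathcal B\supseteq\mathcal A$ be the sheaf of continuous maps $u$ to $A$ with $u^{\alpha_F}=1$ on every wall $F$. Let $\mathcal V$ be the sheaf of continuous maps $v$ to $\mathfrak a$ with $\langle\alpha_F,v\rangle=0$ on every wall $F$. The sheaf $\mathcal V$ is fine. Put $\mathcal G=\mathcal B/\mathcal A$.

**3.2. Lemma.** *The sequence*
$$0\to\mathbb R\to\mathcal C\xrightarrow{\ d\ }\mathcal V\xrightarrow{\ \exp\ }\mathcal G\to0\tag{3.1}$$
*is exact. In particular, $\mathcal G$ is a sheaf of real vector spaces.*

*Proof:* A germ $u\in\mathcal B_x$ can be written as $u(x)\exp v$ with $v(x)=0$. The constant $u(x)$ lies in $\mathcal A_x$. Since walls are connected in a chart, $v\in\mathcal V_x$. This shows surjectivity.

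Let $v\in\mathcal V_x$ with $\exp v\in\mathcal A_x$. By Lemma 3.1, $v=\gamma+df$ with $f\in\mathcal C_x$ and a constant $\gamma$. Evaluation at $x$ gives $\langle\alpha,\gamma\rangle=0$ for $\alpha\in\Sigma(x)$. Therefore $\gamma\in d\mathcal C_x$. The rest is clear. ∎

**3.3. Lemma.** *Let $U\subseteq Q$ be open and let $l_F:F\cap U\to\mathbb R$ be continuous functions. Then there is a continuous map $w:U\to\mathfrak a$ with $\langle\alpha_F,w\rangle=l_F$ on $F\cap U$ for all $F$. If $U$ and the family $(l_F)$ are $\Gamma$-invariant, then $w$ can be chosen equivariant.*

*Proof:* In a chart at $x$, this follows from Tietze's theorem and the linear independence of $\Sigma(x)$. Now use a partition of unity and average. ∎

## 4. The extension of the cross-section

Let $Q$ be a spherical $\Gamma$-space, $M$ a manifold over $U\subseteq Q$, and $n\in N$. We define a manifold $nM$ over $nU$ by transport of structure. Its points are symbols $n\cdot y$ with $y\in M$, its symplectic form is that of $M$, and
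$$k(n\cdot y)=n\cdot(n^{-1}kn\,y),\qquad m(n\cdot y)=n\,m(y),\qquad\pi(n\cdot y)=n\,\pi(y).$$
We have $n(n'M)=(nn')M$ and $Y^0(nM)=n\cdot Y^0(M)$. For $t\in T$ there is the isomorphism
$$\epsilon_t:tM\to M,\qquad t\cdot y\mapsto ty .$$

**4.1. Proposition.** *One can assign to every manifold $M$ over an open set $U\subseteq Q$ a topological principal $A$-bundle $Y(M)\to U$ which extends $Y^0(M)$. The assignment is compatible with restriction, and all isomorphisms $M\to M'$ and all maps $y\mapsto n\cdot y$ extend continuously to these bundles.*

*If $Y'$ is a second such assignment, then there is a continuous equivariant map $v:Q^0\to\mathfrak a$ such that, for every $M$, the gauge transformation $\exp v$ of $Y^0(M)$ extends to an isomorphism $Y(M)\to Y'(M)$. The map $v$ is unique modulo maps which are continuous on $Q$.*

*Proof:* An extension of $Y^0(M)$ to $U$ has no nontrivial automorphisms, since $U^0$ is dense. It is given by sections of $Y^0(M)$ over sets $U_i^0$, where the $U_i$ cover $U$, whose ratios extend continuously to $U_i\cap U_j$. Such sections exist over charts, and any two of them differ by a continuous map $U_i^0\to A$. Hence the isomorphism classes of local extensions form a sheaf $\mathcal X_M$ which is a torsor under $\mathcal D_A$.

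By Theorem 2.3 iii), a local automorphism of $M$ is a gauge transformation which is continuous up to the boundary. So it acts trivially on $\mathcal X_M$. Since manifolds exist locally and are locally isomorphic, the sheaves $\mathcal X_M$ glue canonically to a $\mathcal D_A$-torsor $\mathcal X$ on $Q$. By Lemma 2.5, the set $\mathcal X(Q)$ is a nonempty real affine space.

The maps $y\mapsto n\cdot y$ define an affine action of $N$ on $\mathcal X(Q)$. An element $t\in T$ acts trivially, because $y\mapsto\epsilon_t(t\cdot y)=ty$ is a constant gauge transformation. So $\Gamma$ acts and has a fixed point. Fixed points are the same as assignments with the required properties. Two of them differ by an invariant section of $\mathcal D_A$, and Lemma 2.5 yields $v$. ∎

Fix such an assignment, and let $F$ be a wall with root $\alpha$. For a manifold $M$ over $U$, consider the circle bundle $Y(M)|_{F\cap U}/\ker\alpha$. Local automorphisms of $M$ act trivially on it, by condition c) of Theorem 2.3. So these bundles glue canonically to a principal $U(1)$-bundle $S_F\to F$ which does not depend on any manifold. It comes with maps
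$$q^M_F:Y(M)|_{F\cap U}\to S_F$$
which are compatible with isomorphisms. The maps $y\mapsto n\cdot y$ define an action of $N$ on the disjoint union of the $S_F$. The group $N_F$ acts on $S_F$, commuting with $U(1)$, and $T$ acts through $\alpha$.

For a character $\chi$ of $N_F$, a *$\chi$-trivialization* is a continuous $U(1)$-equivariant map $\sigma:S_F\to U(1)$ with $\sigma(ns)=\chi(n)\sigma(s)$. Two of them are homotopic, through $\chi$-trivializations, if and only if their ratio is $e^{2\pi il}$ for a continuous $\Gamma_F$-invariant function $l:F\to\mathbb R$.

A change of the assignment changes $S_F$ by the $N_F$-equivariant isomorphism induced by $\exp v$. This *comparison isomorphism* is unique up to such a factor $e^{2\pi il}$.

The next proposition is the key step.

**4.2. Proposition.** *For every wall $F$ there are a canonical character $\hat\alpha_F$ of $N_F$ extending $\alpha_F$ and a canonical homotopy class of $\hat\alpha_F$-trivializations $\sigma_F$ of $S_F$. They are compatible with comparison isomorphisms, with the action of $N$, and with isomorphisms of spherical $\Gamma$-spaces.*

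*Proof:* After replacing $K$ by $K^0N_F$, we may assume $N=N_F$. Put $\alpha=\alpha_F$.

*The convex model.* Let $E$ be the affine span of $\psi(F)$. For $x\in F^0$, the face $C_x\cap(\alpha^\vee)^\perp$ is a linear space. So $\psi(x)+C_x$ is invariant under translations along $E$. It is therefore locally constant on $F^0$. Since $F^0$ is connected, it is a single $\Gamma$-stable cone $C_F$, whose smallest face is $E$.

Write $\mathfrak t^+=\{\beta_1\ge0,\dots,\beta_r\ge0\}$, with one inequality for each facet. If $\beta_i$ vanishes on $E$, then $\beta_i\ge0$ on $C_F$. Otherwise $\beta_i>0$ on $\psi(F^0)$, because this set is open in $E$. Put
$$P_F=\{c\in C_F\mid\beta_i(c)>0\text{ whenever }\beta_i|_E\ne0\}.$$
This is a $\Gamma$-stable convex subset of $\mathfrak t^+$. It is open in $C_F$ and contains $\psi(F^0)$.

We claim that $P_F$ is a spherical space. Let $c\in P_F$ and $a=\psi(x)$ with $x\in F^0$. We may assume $c\ne a$. All points of the segment $(a,c]$ have the same tangent cone in $C_F$. They also lie in the same open face of $\mathfrak t^+$, so they have the same stabilizer. Those near $a$ lie in the image of a chart at $x$, where the tangent cones are spherical. This proves the claim.

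The wall of $P_F$ with root $\alpha$ is $F'=E\cap P_F$. It is convex and so contains a $\Gamma$-fixed point $b$. Apply Proposition 4.1 to $P_F$, and let $S_{F'}$ be the resulting circle bundle. The group $N$ acts on the fiber over $b$ through a character extending $\alpha$. We define $\hat\alpha_F$ to be this character.

By Lemma 2.6, $S_{F'}$ has an $\hat\alpha_F$-trivialization $\sigma'$. This shows that $\hat\alpha_F$ does not depend on $b$. By comparison, it does not depend on the assignment either. The trivialization $\sigma'$ is unique up to homotopy. Indeed, an invariant function $F'\to U(1)$ has a continuous logarithm, and the logarithm is invariant because $b$ is fixed.

*Passage to $F^0$.* Consider the open set of points of $Q$ near which $\psi$ is an open embedding into $P_F$. Let $V$ be its component containing $F^0$. This is a spherical $\Gamma$-space, and manifolds over small open subsets of $V$ are the same as manifolds over their images in $P_F$. So $V$ carries two assignments as in Proposition 4.1, one restricted from $Q$ and one pulled back from $P_F$. Their comparison gives an equivariant isomorphism
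$$S_F|_{F^0}\cong\psi^*S_{F'}.$$
Thus $\sigma'$ induces an $\hat\alpha_F$-trivialization $\sigma^0$ of $S_F|_{F^0}$, well defined up to homotopy.

*Passage to $F$.* The ratios of $\sigma^0$ with local trivializations of $S_F$ define a $\Gamma$-invariant section of $\mathcal D_{U(1)}$ on $F$. By Lemma 2.5, it is represented by an invariant function $l:F^0\to\mathbb R$. Then $e^{-2\pi il}\sigma^0$ extends continuously to an $\hat\alpha_F$-trivialization $\sigma_F$ of $S_F$. Another choice of $l$, or a homotopic $\sigma^0$, changes $\sigma_F$ by $e^{2\pi il'}$ with $l'$ continuous and invariant on $F$.

So $\hat\alpha_F$ and the class of $\sigma_F$ are independent of all choices. This also gives the compatibilities. ∎

**Remark:** The character can be read off from the convex model without reference to extensions. Let $M'$ be the manifold over $P_F$ and let $n\in N_F$. By Theorem 2.2 ii), there is an isomorphism $nM'\to M'$. Let $\varphi$ be its composite with $y\mapsto n\cdot y$. For a $\Gamma_F$-fixed interior point $c$ of $P_F$, the map $\varphi$ rotates the circle $m^{-1}(c)/\ker\alpha_F$ by a scalar $\lambda(c)$. Since $\varphi$ extends continuously to $Y(M')$, we have
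$$\hat\alpha_F(n)=\lim_{c\to b}\lambda(c).$$
If some power $\varphi^k$ with $k\ge1$ is the action of an element of $T$, then $\lambda$ is constant and no limit is needed.

## 5. The classification

**5.1. Definition.** A *framed bundle* over a spherical $\Gamma$-space $Q$ consists of:

i) a topological principal $A$-bundle $Y\to Q$ with an action of $N$ which covers the action on $Q$ and extends the action of $T$ through $A$;

ii) for each wall $F$, a homotopy class of continuous functions $e_F:Y|_F\to U(1)$ with $e_F(ny)=\hat\alpha_F(n)\,e_F(y)$ for $n\in N_F$. Homotopies are taken through such functions, and the family of classes is required to be $N$-invariant.

Let $M$ be a $K$-manifold over $Q$. Then $n\cdot y\mapsto ny$ is an isomorphism $nM\to M$, so $N$ acts on $Y(M)$. The functions $e_F=\sigma_F\circ q_F^M$ make $Y(M)$ a framed bundle. By Propositions 4.1 and 4.2, its isomorphism class does not depend on any choices.

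The second invariant is defined as in [KL], for any manifold $M$ over $Q$. Put $\mu=\psi\circ\pi-a_0$ and choose a connection form $\theta$ on $Y^0(M)$. The form $\omega-d\langle\mu,\theta\rangle$ is closed, $A$-invariant and horizontal, so it descends to $Q^0$. A change of $\theta$ changes it by an exact form on $Q^0$. Its class is
$$h(M)\in H^2(Q^0,\mathbb R)=H^2(Q,\mathbb R).$$
We have $h(nM)=n\,h(M)$. So $h(M)$ is $\Gamma$-invariant if $M$ is a $K$-manifold.

**5.2. Theorem.** *Let $Q$ be a spherical $\Gamma$-space. Then $M\mapsto(Y(M),h(M))$ is a bijection from the isomorphism classes of $K$-manifolds over $Q$ to the pairs consisting of an isomorphism class of framed bundles over $Q$ and an element of $H^2(Q,\mathbb R)^\Gamma$.*

*Proof:* *Step 1: Rigid framings.* Choose $\sigma_F$ and $e_F$ for one wall in each $\Gamma$-orbit. The equations $\sigma_F\circ q_F=e_F$ then define an $N$-equivariant family $q$ of maps $q_F:Y|_F\to S_F$ over $F$, indexed by all walls.

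Homotopic choices replace $q_F$ by $e^{2\pi il_F}q_F$, where $(l_F)$ is a $\Gamma$-invariant family. By Lemma 3.3, this change is effected by an $N$-equivariant automorphism $\exp w$ of $Y$. So isomorphism classes of framed bundles are the same as isomorphism classes of pairs $(Y,q)$. The pair belonging to $M$ is $(Y(M),q^M)$. We now fix one pair $(Y,q)$.

*Step 2: A torsor.* For $U\subseteq Q$ open, consider pairs $(M,\iota)$, where $M$ is a manifold over $U$ and $\iota:Y(M)\to Y|_U$ is an isomorphism of $A$-bundles with $q\circ\iota=q^M$. Such a pair has no nontrivial automorphisms. Hence locally given pairs which are isomorphic on overlaps can be glued, and the isomorphism classes form a sheaf $\mathcal F$.

Over a chart, a manifold $M$ and a bundle isomorphism $\iota$ exist. The maps $q_F\circ\iota$ and $q^M_F$ differ by functions which have logarithms, so Lemma 3.3 lets us correct $\iota$. Thus $\mathcal F$ has local sections.

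The sheaf $\mathcal B$ acts on $\mathcal F$ by $(M,\iota)\mapsto(M,u\iota)$. The action is locally transitive, because manifolds are locally isomorphic. The stabilizer is $\mathcal A$, by Theorem 2.3. So $\mathcal F$ is a torsor under $\mathcal G$.

*Step 3: The torsor is trivial.* Since $\mathcal C$ and $\mathcal V$ are fine, (3.1) gives $H^1(Q,\mathcal G)=H^3(Q,\mathbb R)$, and likewise on $Q^0$. By Lemma 2.5, restriction to $Q^0$ is injective on this group. So it suffices to find a section of $\mathcal F$ over $Q^0$, where there are no walls.

Give $Y|_{Q^0}$ the structure of a smooth principal bundle and choose a connection form $\theta$. Then
$$d\langle\mu,\theta\rangle=\langle d\mu\wedge\theta\rangle+\langle\mu,d\theta\rangle$$
is nondegenerate, because $d\mu$ is a coframe on $Q^0$ and the second summand is horizontal. It is therefore an invariant symplectic form with moment map $\psi\circ\pi$. Theorem 2.2 iii) gives the required section. Hence $\mathcal F(Q)$ is a nonempty affine space under the real vector space $\mathcal G(Q)$.

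*Step 4: The action of $\Gamma$.* An element $n\in N$ sends $(M,\iota)$ to $(nM,\ n\cdot y\mapsto n\,\iota(y))$. This action on $\mathcal F(Q)$ is affine. The isomorphisms $\epsilon_t$ show that $T$ acts trivially. So $\mathcal F(Q)^\Gamma$ is a nonempty affine space under $\mathcal G(Q)^\Gamma$.

If $(M,\iota)$ is fixed, then for every $n$ there is a unique isomorphism of pairs $\epsilon_n:nM\to M$. Put $ny=\epsilon_n(n\cdot y)$. By uniqueness, this is an action of $N$ which extends that of $T$. It is symplectic and satisfies
$$n(ky)=(nkn^{-1})(ny),\qquad m(ny)=n\,m(y),\qquad \pi(ny)=n\,\pi(y).$$
So it combines with the action of $K^0$ to an action of $K=K^0N$. This makes $M$ a $K$-manifold over $Q$ for which $\iota$ is $N$-equivariant.

Conversely, every $K$-manifold with an $N$-equivariant $\iota$ gives a fixed point. Isomorphisms between such pairs are $N$-equivariant on $Y^0(M)$, hence $K$-equivariant by density.

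*Step 5: The class $h$.* By (3.1), there is an exact sequence of real $\Gamma$-modules
$$\mathcal V(Q)\to\mathcal G(Q)\xrightarrow{\ \delta\ }H^1(Q,d\mathcal C)=H^2(Q,\mathbb R)\to0.\tag{5.1}$$
We claim that $h(p+g)=h(p)+\delta(g)$ for $p\in\mathcal F(Q)$ and $g\in\mathcal G(Q)$, for a suitable choice of the sign of $\delta$.

Write $p=(M,\iota)$ and $p+g=(M',\iota')$. On a sufficiently fine open cover $(U_i)$, the section $g$ is represented by maps $v_i\in\mathcal V(U_i)$, and there are isomorphisms $\varphi_i:M'|_{U_i}\to M|_{U_i}$ with $\iota'=\exp(v_i)\,\iota\,\varphi_i$. The differences $v_i-v_j$ form a cocycle of smooth closed 1-forms. Choose smooth 1-forms $\eta_i$ on $U_i^0$ with $\eta_i-\eta_j=v_i-v_j$. The forms $d\eta_i$ glue to a de Rham representative of $\delta(g)$ on $Q^0$.

The maps $\exp(\eta_i)\varphi_i$ glue to a smooth bundle isomorphism $Y^0(M')\to Y^0(M)$. A gauge transformation $\exp\eta$ changes the symplectic form by $-\pi^*d\eta$, as one sees by applying it to $d\langle\mu,\theta\rangle$. So the isomorphism pulls $\omega$ back to $\omega'-\pi^*d\eta_i$. This proves the claim.

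*Step 6: Conclusion.* The sequence (5.1) remains exact after taking $\Gamma$-invariants. Hence
$$h:\mathcal F(Q)^\Gamma\to H^2(Q,\mathbb R)^\Gamma$$
is surjective, and its fibers are the orbits of $\mathcal V(Q)^\Gamma$. Surjectivity shows that all invariants occur.

Two $K$-manifolds with the same invariants give, by Steps 1 and 4, two points of one fiber. An element $v\in\mathcal V(Q)^\Gamma$ sends $(M,\iota)$ to $(M,\exp(v)\iota)$, and $\exp(v)\iota$ is again $N$-equivariant. So the two $K$-manifolds are isomorphic. ∎

*Proof of Theorem 1.2:* By Theorem 2.2 i), every multiplicity free manifold is a $K$-manifold over its orbit space. Conversely, a $K$-manifold over a spherical $\Gamma$-space is connected and multiplicity free. The invariants $Y(M)$ and $h(M)$ are natural with respect to isomorphisms of spherical $\Gamma$-spaces. Now apply Theorem 5.2. ∎

## 6. Special cases and examples

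For connected $K$ we have $N=T$, and a framing is a homotopy class of trivializations of each circle bundle $Y|_F/\ker\alpha_F$. The isomorphism classes of framed bundles form an abelian group $\operatorname{Fr}(Q)$ under the contracted product.

**6.1. Corollary.** *Let $K$ be connected. Then every spherical space $Q$ is the orbit space of a multiplicity free manifold. The manifolds over $Q$ are classified by $\operatorname{Fr}(Q)\times H^2(Q,\mathbb R)$, and there is an exact sequence*
$$H^1(Q,\Lambda^\vee)\xrightarrow{\rho}\prod_FH^1(F,\mathbb Z)\to\operatorname{Fr}(Q)\to H^2(Q,\Lambda^\vee)\xrightarrow{\rho}\prod_FH^2(F,\mathbb Z).$$

*Proof:* The trivial bundle has a framing, which gives existence. A bundle with Chern class $c$ has a framing if and only if all $\langle\alpha_F,c\rangle|_F$ vanish. The framings of the trivial bundle form the group $\prod_FH^1(F,\mathbb Z)$, and gauge transformations act on them through $H^1(Q,\Lambda^\vee)$. ∎

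For a torus there are no walls, and this is the theorem of Karshon and Lerman.

*Proof of Theorem 1.3:* If $M$ is compact, then $\psi$ identifies $Q$ with a convex polytope $P$ (see [Kir], [Kn2, §2]). Conversely, a manifold over a polytope is compact. We have $H^2(P,\mathbb R)=0$, so it remains to classify framed bundles.

The barycenter $b$ is a $\Gamma$-fixed interior point. By Lemma 2.6, an equivariant bundle is isomorphic to $P\times Y_b$. For $Y=Y(M)$, the fiber $Y_b$ is $m^{-1}(b)$. The possible fibers are the $N$-spaces $N/H$ with $HT=N$ and $H\cap T=\ker(T\to A)$. Note that $HT=N$ implies that $H\cap T$ is normal in $N$, so the lattice in ii) is $\Gamma$-stable.

A wall $F$ is convex and so contains a $\Gamma_F$-fixed point. Over this point, $e_F$ is an $\hat\alpha_F$-eigenfunction on $N/H=N_F/(H\cap N_F)$. This forces iii). Conversely, if iii) holds, then $e_F(x,nH)=\hat\alpha_F(n)$ for $n\in N_F$ is a function as in Definition 5.1. It is unique up to homotopy, since an invariant function $F\to U(1)$ has an invariant logarithm. So a framing exists if and only if iii) holds, and it is then unique. ∎

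The same proof classifies all convex $K$-manifolds, with any $\Gamma$-fixed interior point in place of the barycenter.

**Examples:** 1. Let $K=SO(3)\times U(1)^r$ act on $T^*S^2\times T^*U(1)^r$. The momentum image is $\mathbb R_{\ge0}\times\mathbb R^r$. The smooth invariants are even in the first coordinate, so $\{0\}\times\mathbb R^r$ is the only wall.

Take $r=2$ and let $Q$ be the complement of the origin. Then $Q$ is contractible, while its wall has the homotopy type of a circle. So $\operatorname{Fr}(Q)=\mathbb Z$. We obtain infinitely many pairwise non-isomorphic manifolds with the same lattice, whose orbit spaces are mapped homeomorphically onto the same contractible set. This cannot happen for a torus.

2. Take $r=3$ and $Q=\mathbb R_{\ge0}\times(\mathbb R^3\setminus\{0\})$. Every $c\in H^2(Q,\Lambda^\vee)$ is the Chern class of a manifold over $Q^0$. It is the Chern class of a manifold over $Q$ only if $\langle\alpha,c\rangle=0$.

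3. Let $K=U(1)\times O(2)$ act on $S^2\times S^2$. The circle rotates the first factor, and $O(2)\subset SO(3)$ acts on the second. Let $O(2)$ act on the first factor either trivially or through $\det:O(2)\to\{\pm1\}\subset U(1)$. Both actions have the same polytope and trivial principal isotropy group. But $H$ is generated by $(1,s)$ in one case and by $(-1,s)$ in the other, where $s$ is a reflection. So the two manifolds are not isomorphic.

4. Let $K=SU(2)\times O(2)$, and let $K^0$ act on $T^*SU(2)$ by left and right translations. The momentum image and the lattice are $\Gamma$-stable. The group $H$ generated by $(-1,-1)$ and a reflection $s$ satisfies conditions i) and ii) of Theorem 1.3.

Nevertheless, the action does not extend to $K$. The reflection $s$ would act on $m^{-1}(0)=SU(2)$ commuting with left translations, hence as right translation by an element of order at most 2. Such an element is central, whereas $s$ must invert the circle. So here condition iii) fails for every choice of $H$, although $K$ is a semidirect product of $K^0$ and $\Gamma$.

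## 7. Quasi-Hamiltonian manifolds

Let $K^0$ be simply connected, with a diagram automorphism $\tau$ and a scalar product on its Lie algebra invariant under $K^0$ and $\tau$. Let $Z$ be a central subgroup fixed pointwise by $\tau$, and put $G=K^0/Z$. For $\tau=1$, this gives every compact connected semisimple group. We consider quasi-Hamiltonian $G$-manifolds with twist $\tau$, in the sense of [AMM], [Mei], [Kn3].

Now let $T$ be the group of $\tau$-fixed points in the maximal torus from which $\tau$ is defined. It is connected, since $\tau$ permutes the simple coroots. Let $\mathfrak t^+\subseteq\mathfrak t\cong\mathfrak t^*$ be an alcove. We use the following facts from the papers just cited.

- The set $\exp\mathfrak t^+$ meets every twisted conjugacy class of $K^0$ exactly once.
- The twisted centralizer $L_a$ of $\exp a$ is connected, has maximal torus $T$, and depends only on the open face of $\mathfrak t^+$ containing $a$.
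- Taking cross-sections is an equivalence between quasi-Hamiltonian $K^0$-manifolds and Hamiltonian $L_a$-manifolds whose invariant moment maps take values near $a$.

As shown in [Kn3], the local theory of Section 2 therefore holds for quasi-Hamiltonian $K^0$-manifolds, with $m^{-1}(\exp\mathfrak t^+)$ in place of $m^{-1}(\mathfrak t^+)$.

For a subgroup $\Gamma\subseteq Z$, put $K=K^0\times\Gamma$. Let $K$ act on the target $K^0$ by twisted conjugation and central translation, and let $N$ be the stabilizer of $\exp\mathfrak t^+$.

**7.1. Lemma.** *We have $K=K^0N$ and $K^0\cap N=T$. The group $N$ acts on $\mathfrak t^+$ by affine isometries, whose linear parts are given by the adjoint action.*

*Proof:* An element of $K^0\cap N$ fixes $\exp\mathfrak t^+$ pointwise. So it lies in the twisted centralizer of an interior point, which is $T$.

Write $z\in\Gamma$ as $\exp\lambda$ with $\lambda\in\mathfrak t$. Multiplication by $z$ does not change twisted centralizers, so $\mathfrak t^++\lambda$ is an alcove. An element of the affine Weyl group carries it back to $\mathfrak t^+$. That group is generated by reflections, each of which is induced by an element of some twisted centralizer normalizing $T$. This gives $k\in K^0$ with $(k,z)\in N$, acting as asserted. ∎

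**7.2. Theorem.** *Connected multiplicity free quasi-Hamiltonian $G$-manifolds with twist $\tau$ are classified by quadruples $(\Gamma,Q,Y,h)$, up to isomorphism and transport of structure by $Z$. Here $\Gamma$ is a subgroup of $Z$, $Q$ is a spherical $\Gamma$-space over the alcove whose lattice is trivial on $Z$, $Y$ is a framed bundle, and $h\in H^2(Q,\mathbb R)^\Gamma$.*

*The compact ones are classified, modulo $Z$, by triples $(\Gamma,P,H)$, where $(P,H)$ is as in Theorem 1.3 and $Z\subseteq H\cap T$.*

*Proof:* Central translations preserve the Maurer–Cartan forms and commute with twisted conjugation. So the manifolds $nM$ of Section 4 are defined as before.

The proofs of Theorems 1.2 and 1.3 use only the local theory, the properties of $N$ in Lemma 7.1, and, for compact manifolds, the convexity theorem, which holds by [AMM] and [Mei]. In the definition of $a_0$, the origin is replaced by the barycenter of the alcove. Thus both theorems hold for connected quasi-Hamiltonian $K^0$-manifolds with an extension of the action to $K$ which preserves the 2-form and makes $m$ equivariant.

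Let $M$ be a connected quasi-Hamiltonian $G$-manifold. The covering $M\times_GK^0$ is a quasi-Hamiltonian $K^0$-manifold. On it, $Z\subseteq K^0$ acts trivially, and a second copy of $Z$ acts by deck transformations. Choose a component $\widetilde M$ and let $\Gamma$ be its stabilizer in the second copy. Then $\widetilde M$ is a manifold of the kind just considered, and $M=\widetilde M/\Gamma$. The other components are the translates of $\widetilde M$ by $Z$.

Conversely, $\Gamma$ acts freely on any such $\widetilde M$, because it acts freely on the target. The quotient is a quasi-Hamiltonian $G$-manifold whenever $Z\subseteq K^0$ acts trivially. Since $Z$ is central and $K^0\,Y^0(\widetilde M)$ is dense, this happens if and only if $\Lambda$ is trivial on $Z$. ∎

Quasi-Hamiltonian manifolds of groups with a center of positive dimension lead to infinite groups $\Gamma$. They are not covered by this theorem.
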